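# A short proof of the decay of point-defect fields in multilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olson and Ortner proved that, around a point defect in a stable multilattice, the strain and the relative shifts decay like $|x|^{-d}$, and that their first two differences each gain one more power. We give a short self-contained proof. Strain and shifts are treated as a single field, which solves a convolution equation. Stability bounds the Fourier multiplier of this equation in a complex cone around the real frequencies. One shift of contour then gives all the kernel estimates. No continuum model, Schur complement or elliptic regularity theory is used.

## 1. The theorem

Let $\mathcal L\subset\mathbb R^d$ be a Bravais lattice. A displacement of a multilattice with $S$ atoms per cell is a map
$$u=(u_0,\dots,u_{S-1}):\mathcal L\to(\mathbb R^n)^S .$$
The interaction range $\mathcal R$ is a finite set of triples $(\rho,\alpha,\beta)$ with $\rho\in\mathcal L$ and $0\le\alpha,\beta<S$. Let $\mathcal R_1$ be the set of vectors $\rho$ that occur in these triples. Put
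$$Du(x)=\big(u_\beta(x+\rho)-u_\alpha(x)\big)_{(\rho,\alpha,\beta)\in\mathcal R}\in(\mathbb R^n)^{\mathcal R}.$$
For any lattice function $w$, write $D_\rho w(x)=w(x+\rho)-w(x)$. For $\boldsymbol\rho=(\rho_1,\dots,\rho_j)$, write $D_{\boldsymbol\rho}=D_{\rho_1}\cdots D_{\rho_j}$, which is the identity when $j=0$.

The energy is formally $\sum_xV_x(Du(x))$. In the following hypotheses, $v$ ranges over all finitely supported displacements.

**(H1) Range.** $\mathcal R_1$ spans $\mathbb R^d$, and $(0,\alpha,\beta)\in\mathcal R$ whenever $\alpha\ne\beta$.

**(H2) Point defect.** Each $V_x:(\mathbb R^n)^{\mathcal R}\to\mathbb R$ is $C^1$. For all but finitely many $x$ it equals a fixed potential $V$, which is $C^3$ near $0$.

**(H3) Stable reference crystal.** With $A=\nabla^2V(0)$ and some $\gamma>0$,
$$\sum_x\nabla V(0)\cdot Dv(x)=0,\qquad \sum_xA\,Dv(x)\cdot Dv(x)\ge\gamma\sum_x|Dv(x)|^2 .$$

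**(H4) Finite-energy equilibrium.** $Du\in\ell^2(\mathcal L)$ and $\sum_x\nabla V_x(Du(x))\cdot Dv(x)=0$.

The matrix $A$ need not be positive definite, and $u$ need not be small or stable.

**Theorem.** *Let $d\ge2$ and $n,S\ge1$, and assume (H1)–(H4). There is a constant $C$ such that, for all $x\in\mathcal L$ and $\boldsymbol\rho\in\mathcal R_1^j$,*
$$|D_{\boldsymbol\rho}Du(x)|\le C(1+|x|)^{-d-j}\qquad(0\le j\le d).\tag{1}$$
*Consequently, the base displacement $U=u_0$ and the shifts $p_\alpha=u_\alpha-u_0$ satisfy*
$$\begin{aligned}
|D_{\boldsymbol\rho}U(x)|&\le C(1+|x|)^{1-d-j}&&(1\le j\le d+1),\\
|D_{\boldsymbol\rho}p_\alpha(x)|&\le C(1+|x|)^{-d-j}&&(0\le j\le d).
\end{aligned}\tag{2}$$

This contains the main theorem of Olson and Ortner [1], which is (2) for $j\le3$ and $j\le2$ respectively. They take $d\in\{2,3\}$, with $n=d$ or $(d,n)=(2,3)$, and $C^4$ potentials with bounded derivatives. Their conditions on the interaction range imply (H1), and their conditions V.1 and V.2 imply (H2). Their Assumption 1, tested with finitely supported $v$, gives (H3) and (H4). They renormalise the energy by subtracting its linear part, which does not change (H4) because of the first identity in (H3).

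As in the proof in [1], the constant depends on the solution $u$ as well as on the model. This is unavoidable. If $V_x(g)=\sum_i(1-\cos g_i)$ for all $x$, where $g_i$ are the scalar components of $g$, then every finitely supported $u$ with entries in $2\pi\mathbb Z$ is an equilibrium.

## 2. Previous work and what is new

Ehrlacher, Ortner and Shapeev [2] proved the decay estimates for Bravais lattices ($S=1$). In that setting, Chen, Nazar and Ortner [3] treated interactions of infinite range, and Braun, Hudson and Ortner [4] obtained far-field expansions.

For multilattices, the only proof I know is that of [1]. The work on dislocations by Olson, Ortner, Wang and Zhang [5] takes its Green's function estimates from [1]. The recent kernel estimates of Torabi, Linghu and Wang [6], for vibrational entropy, keep the block decomposition of [1].

The main difficulty is the sharp decay of the Green's function, since plain integration by parts in the Fourier integral loses one power of $|x|$. The proof in [1] recovers this power as follows.

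1. It constructs the Cauchy–Born continuum model and proves its stability by a scaling limit.
2. It quotes Morrey's estimates for the Green's matrix of the resulting elliptic system.
3. It inverts the lattice and continuum symbols by Schur complements.
4. It compares the inverses in three separate blocks, which decay at three different rates.

**The new contribution is to replace all four steps by Lemmas 2 and 3 below.** We estimate only the multiplier that maps a stress to the whole field $Du$. This multiplier is bounded, so displacements and shifts need not be separated. It remains bounded when a real frequency $k$ is moved a distance $\delta|k|$ into the complex domain. The decay rate is then read off from
$$\int_{\mathbb R^d}|k|^je^{-\delta|k||x|}\,dk=C|x|^{-d-j}.$$

The argument also avoids the other standard route to sharp kernel bounds, dyadic decomposition (see [7, Appendix A] for a scalar lattice example). It uses no cutoff function, no derivative of the multiplier and no integration by parts. The interpolants, norm equivalences and density lemma of [1] are not needed either. Beyond calculus and linear algebra, we use only the $L^2$ theory of Fourier series and Cauchy's theorem in one variable. The slightly greater generality of the theorem is a by-product.

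Several ideas are borrowed.

- The multiplier is the lattice analogue of the strain Green operator of micromechanics; see, for example, [8].
- A constant imaginary shift of frequency is the classical way to prove exponential decay when there is a spectral gap [9, 10].
- The principle that multipliers holomorphic in a sector have kernels with power decay is known in harmonic analysis [11, 12].
- The linearisation in Lemma 4 and the doubling iteration in Section 3.4 follow [2], as they do in [1].

No result from these papers is assumed.

## 3. Proof

We begin with two reductions. First, (1) implies (2). Indeed, $p_0=0$, and for $\alpha\ne0$ the shift $p_\alpha$ is the component $(0,0,\alpha)$ of $Du$. Moreover, for $(\rho,\alpha,\beta)\in\mathcal R$,
$$D_\rho U(x)=(Du(x))_{(\rho,\alpha,\beta)}-p_\beta(x+\rho)+p_\alpha(x).\tag{3}$$

Second, we may assume that $\mathcal R_1$ generates $\mathcal L$ as a group. By (H1) it generates a sublattice of finite index. No bond joins different cosets, so the hypotheses hold on each coset and we can treat the cosets separately. After a linear change of variables, $\mathcal L=\mathbb Z^d$.

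We complexify all vector spaces. The Hermitian product is $\langle\cdot,\cdot\rangle$, and $|\cdot|$ is the Euclidean norm or the operator norm. Constants $C$ may change from line to line.

Put $Q=[-\pi,\pi]^d$ and $\hat w(k)=\sum_xe^{-ik\cdot x}w(x)$. For a displacement $w\in\ell^2$ we have $\widehat{Dw}=B\hat w$, where
$$B(z)a=\big(e^{iz\cdot\rho}a_\beta-a_\alpha\big)_{(\rho,\alpha,\beta)\in\mathcal R},\qquad z\in\mathbb C^d,\quad a\in(\mathbb C^n)^S.$$

### 3.1. Real frequencies

**Lemma 1.** *For $k\in Q$ and $a\in(\mathbb C^n)^S$,*
$$|k|\,|a|\le C|B(k)a|,\qquad \langle AB(k)a,B(k)a\rangle\ge\gamma|B(k)a|^2 .$$

*Proof.* Let $b=|B(k)a|$. By (H1), $|a_\alpha-a_0|\le b$ for every $\alpha$. For $(\rho,\alpha,\beta)\in\mathcal R$,
$$(e^{ik\cdot\rho}-1)a_0=(e^{ik\cdot\rho}a_\beta-a_\alpha)-e^{ik\cdot\rho}(a_\beta-a_0)+(a_\alpha-a_0).$$
Hence $|e^{ik\cdot\rho}-1|\,|a_0|\le3b$ for $\rho\in\mathcal R_1$. The function $\rho\mapsto|e^{ik\cdot\rho}-1|$ is even and subadditive, and $\mathcal R_1$ generates $\mathbb Z^d$. Therefore, for each coordinate $l$,
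$$\tfrac2\pi|k_l|\,|a_0|\le|e^{ik_l}-1|\,|a_0|\le Cb.$$
Since $Q$ is bounded and $|a_\alpha-a_0|\le b$, the first inequality follows.

Because $A$ is real and symmetric, the inequality in (H3) extends to complex $v$, with the Hermitian product. Take $v=\varphi a$ with $\varphi$ scalar and finitely supported. Parseval's identity gives
$$\int_Q|\hat\varphi(k)|^2\Big(\langle AB(k)a,B(k)a\rangle-\gamma|B(k)a|^2\Big)\,dk\ge0.$$
Trigonometric polynomials are dense in $L^2(Q)$, so the continuous function in parentheses is nonnegative. ∎

### 3.2. Complex frequencies and the kernel

The matrices $B(z)$ and $B(\bar z)^*=B(-z)^{\mathsf T}$ are entire and $2\pi$-periodic in each variable. Define
$$H(z)=B(\bar z)^*A\,B(z),\qquad \Gamma(z)=B(z)\,H(z)^{-1}B(\bar z)^*.$$
Then $\Gamma$ is holomorphic and periodic on the open set where $H$ is invertible.

**Lemma 2.** *There is $\delta\in(0,1]$ such that $H(z)$ is invertible and $|\Gamma(z)|\le8/\gamma$ whenever*
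$$k\in Q\setminus\{0\},\qquad z\in\mathbb C^d,\qquad|z-k|\le\delta|k|.\tag{4}$$

*Proof.* Let $a\in(\mathbb C^n)^S$ and $b=|B(k)a|$. The map $B$ is Lipschitz on bounded sets. So Lemma 1 gives, for both $\zeta=z$ and $\zeta=\bar z$,
$$|B(\zeta)a-B(k)a|\le C\delta|k|\,|a|\le C_1\delta\,b,$$
where $C_1$ does not depend on $\delta\le1$. Choose $\delta$ so that $\varepsilon=C_1\delta$ satisfies $\varepsilon\le1$ and $3\varepsilon|A|\le\gamma/2$. Then $|B(\zeta)a|\le2b$, and by Lemma 1,
$$|\langle H(z)a,a\rangle|=|\langle AB(z)a,B(\bar z)a\rangle|\ge\gamma b^2-(2\varepsilon+\varepsilon^2)|A|\,b^2\ge\tfrac\gamma2b^2 .$$
Since $b>0$ when $a\ne0$, the square matrix $H(z)$ is invertible.

Given a vector $h$, take $a=H(z)^{-1}B(\bar z)^*h$. Then
$$\tfrac\gamma2b^2\le|\langle h,B(\bar z)a\rangle|\le2b|h|.$$
Hence $|\Gamma(z)h|=|B(z)a|\le2b\le8|h|/\gamma$. ∎

In particular, $\Gamma$ is bounded on $Q\setminus\{0\}$. It is therefore the Fourier transform of the matrix-valued $\ell^2$ kernel
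$$K(x)=(2\pi)^{-d}\int_Qe^{ik\cdot x}\,\Gamma(k)\,dk .$$

**Lemma 3.** *For every $j\ge0$ and $\boldsymbol\rho\in\mathcal R_1^j$,*
$$|D_{\boldsymbol\rho}K(x)|\le C_j(1+|x|)^{-d-j}.$$

*Proof.* We have
$$D_{\boldsymbol\rho}K(x)=(2\pi)^{-d}\int_Qe^{ik\cdot x}M(k)\,dk,\qquad M(z)=\Gamma(z)\prod_{l=1}^j(e^{iz\cdot\rho_l}-1).$$
By Lemma 2, $|M(z)|\le C|k|^j$ under condition (4). This settles the case $x=0$. For $x\ne0$, number the coordinates so that $|x_1|\ge|x|/\sqrt d$, and let $s$ be the sign of $x_1$.

Fix $k'=(k_2,\dots,k_d)\ne0$ and write $k=(k_1,k')$. By Lemma 2, the integrand is holomorphic in its first variable on a neighbourhood of the plane region
$$\{k_1+ist:\ -\pi\le k_1\le\pi,\ \ 0\le t\le\delta|k|\}.$$
The two vertical sides of this region are translates of each other by $2\pi$, so their contributions cancel by periodicity. By Cauchy's theorem, we may replace the segment $[-\pi,\pi]$ by the curve
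$$z_1=k_1+is\delta|k|,\qquad-\pi\le k_1\le\pi .$$
On this curve, with $z=(z_1,k')$,
$$|e^{iz\cdot x}|=e^{-\delta|k||x_1|},\qquad|M(z)|\le C|k|^j,\qquad|dz_1|\le2\,dk_1.$$
Now integrate over $k'$; the value $k'=0$ is a null set. By scaling,
$$|D_{\boldsymbol\rho}K(x)|\le C\int_{\mathbb R^d}|k|^je^{-\delta|k||x_1|}\,dk=C'|x_1|^{-d-j}.\qquad∎$$

### 3.3. The convolution equation

Put
$$g=Du,\qquad f(x)=Ag(x)+\nabla V(0)-\nabla V_x(g(x)).$$
Since $g\in\ell^2$, it tends to zero at infinity. By (H2) and Taylor's theorem, there is $r_0\ge1$ such that
$$|f(x)|\le C|g(x)|^2\qquad(|x|\ge r_0).\tag{5}$$
In particular, $f\in\ell^1\subset\ell^2$.

**Lemma 4.** $g=K*f$.

*Proof.* By (H3) and (H4), $\sum_x(Ag-f)\cdot Dv=0$ for every finitely supported $v$. Take $v$ supported at a single site and apply Parseval's identity. This shows that every Fourier coefficient of $B^*(A\hat g-\hat f)$ vanishes. Thus
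$$B^*A\hat g=B^*\hat f\quad\text{almost everywhere on }Q.\tag{6}$$

The displacement $u$ need not lie in $\ell^2$, so we transform one of its differences. Fix a nonzero $\rho\in\mathcal R_1$ and put $w=D_\rho u$. Each $w_\alpha=D_\rho U+D_\rho p_\alpha$ lies in $\ell^2$ by (3). From $D_\rho g=Dw$ we obtain, almost everywhere,
$$\hat g=Ba,\qquad\text{where }a(k)=\frac{\hat w(k)}{e^{ik\cdot\rho}-1}.$$
Now (6) reads $Ha=B^*\hat f$. Hence $\hat g=BH^{-1}B^*\hat f=\Gamma\hat f$. Since $K\in\ell^2$ and $f\in\ell^1$, this says that $g=K*f$. ∎

### 3.4. Proof of (1)

Let $m(r)=\sup_{|x|\ge r}|g(x)|$, which is finite and nonincreasing. By Lemma 4,
$$D_{\boldsymbol\rho}g(x)=\sum_yD_{\boldsymbol\rho}K(x-y)f(y).$$
Let $r\ge r_0$ and $|x|\ge2r$. For the terms with $|y|<r$, use $|x-y|\ge r$, Lemma 3 and $f\in\ell^1$. For the other terms, use (5). This gives
$$|D_{\boldsymbol\rho}g(x)|\le Cr^{-d-j}+C\sum_{|y|\ge r}|D_{\boldsymbol\rho}K(x-y)|\,|g(y)|^2 .\tag{7}$$

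*The case $j=0$.* By the Cauchy–Schwarz inequality, the sum in (7) is at most
$$m(r)\,\|K\|_{\ell^2}\Big(\sum_{|y|\ge r}|g(y)|^2\Big)^{1/2}.$$
The last factor tends to zero as $r\to\infty$. So there is $r_1\ge r_0$ such that
$$m(2r)\le Cr^{-d}+2^{-d-1}m(r)\qquad(r\ge r_1).$$
Thus $\mu(r)=r^dm(r)$ satisfies $\mu(2r)\le C+\frac12\mu(r)$, and so it is bounded along $r_1,2r_1,4r_1,\dots$. Since $m$ is bounded and nonincreasing, $m(r)\le C(1+r)^{-d}$ for all $r\ge0$.

*The case $1\le j\le d$.* Now $D_{\boldsymbol\rho}K\in\ell^1$ by Lemma 3. The sum in (7) is therefore at most
$$Cm(r)^2\le Cr^{-2d}\le Cr^{-d-j}.$$
Taking $r=|x|/2$ proves (1) for $|x|\ge2r_0$. The finitely many remaining sites are absorbed into the constant. This proves the theorem. ∎
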